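# Sharp kernel conditions for the Bourgain–Brezis–Mironescu theorem: general domains and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every open set $\Omega\subset\mathbb R^N$ and every $1\le p<\infty$, we characterize the sequences of kernels for which the Bourgain–Brezis–Mironescu (BBM) formula holds on $\Omega$ for all $u\in W^{1,p}(\mathbb R^N)$. The answer contains a capacitary condition that is invisible when $\Omega=\mathbb R^N$. We deduce exactly for which domains the conditions conjectured by Davoli, Di Fratta and Pagliari are necessary. For $1<p<\infty$ we also characterize the kernels for which sequences of bounded energy are locally compact, a problem posed by the same authors. Compactness can be tested on plane waves when $1<p\le2$, but not when $p>2$.

## 1. Introduction and results

Let $1\le p<\infty$, let $\Omega\subset\mathbb R^N$ be nonempty and open, and let $\rho_k:\mathbb R^N\to[0,\infty)$ be Borel functions. Set
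$$
\kappa_k(z)=\frac{\rho_k(z)}{|z|^p},\qquad F_k(u)=\int_\Omega\int_\Omega|u(x)-u(y)|^p\,\kappa_k(y-x)\,dy\,dx .
$$
Since $F_k$ depends only on the even part of $\rho_k$, we assume that $\rho_k$ is even. We write $B_R=B_R(0)$.

### 1.1 Previous results

**The formula.** For radial mollifiers on smooth bounded domains, Bourgain, Brezis and Mironescu [BBM] proved that $F_k(u)\to c\int_\Omega|\nabla u|^p$. This was extended to $BV$ functions [Da], nonradial mollifiers [P1] and extension domains [BMR]. For modified energies on arbitrary open sets, see [LW]. All these results give sufficient conditions.

Davoli, Di Fratta and Pagliari [DDP] found sharp conditions for $p=2$ and $\Omega=\mathbb R^N$. Up to subsequences, the formula holds with a possibly anisotropic limit if and only if
$$
\rho_k\,dz\to\alpha\delta_0\ \text{ vaguely for some }\alpha\ge0,\qquad 
\sup_{R>0}\limsup_{k\to\infty}\Big(\int_{B_R}\rho_k+R^p\int_{|z|\ge R}\kappa_k\Big)<\infty. \tag{D}
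$$
They conjectured [DDP, §5.3] the same for all $p$ and all Lipschitz $\Omega$, with the last integral omitted when $\Omega$ is bounded. We read (D) with this convention.

On $\mathbb R^N$, the conjecture was proved by Foghem [F] for radial kernels and $p>1$, and by Gennaioli and Stefani [GS] in general. Liu and Zhang [LZ] extended this to higher-order Besov-type energies and proved the equivalence with $\Gamma$-convergence. Fractional analogues are in [DDGP]. All these characterizations concern $\Omega=\mathbb R^N$.

**Compactness.** Sequences of bounded energy are compact for radial nonincreasing mollifiers [BBM], and for all radial mollifiers if $N\ge2$ [P2]. For $N=1$ there are counterexamples. The problem of finding necessary and sufficient conditions is posed in [DDP, §5.3]. Gennaioli and Stefani [GS] give sufficient conditions for local compactness with nonradial kernels, such as dilations of a fixed kernel. For $p=2$ and a single Lévy measure, there is a criterion in terms of the Fourier symbol [AEJM, Appendix E]. I know of no earlier characterization for sequences of kernels when $p\ne2$.

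### 1.2 The formula on an arbitrary open set

Fix any $x_0$ and $r>0$ with $B_{2r}(x_0)\subset\Omega$. Define the long-range potentials
$$
V_k^\delta(x)=\mathbf 1_\Omega(x)\int_{\Omega\setminus B_\delta(x)}\kappa_k(y-x)\,dy,\qquad V_k=V_k^r .
$$
Let $\|u\|_{1,p}^p=\int_{\mathbb R^N}(|u|^p+|\nabla u|^p)$. For compact $K\subset\mathbb R^N$, let
$$
\operatorname{Cap}_p(K)=\inf\{\|\varphi\|_{1,p}^p:\ \varphi\in \operatorname{Lip}_c(\mathbb R^N),\ \varphi\ge1\text{ on }K\}.
$$

**Theorem A.** *Let $1\le p<\infty$, and let $H$ be continuous and even, with $0\le H(\xi)\le C|\xi|^p$. Then*
$$
\lim_{k\to\infty}F_k(u)=\int_\Omega H(\nabla u)\,dx\qquad\text{for all }u\in W^{1,p}(\mathbb R^N) \tag{BBM}
$$
*if and only if the following three conditions hold.*

- **(a)** *$\int_{B_\delta}|\xi\cdot z|^p\kappa_k(z)\,dz\to H(\xi)$ for all $\xi\in\mathbb R^N$ and $0<\delta\le r$.*
- **(b)** *$\int_{B_R}V_k\to0$ for all $R>0$.*
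- **(c)** *There are $M$ and $k_0$ such that $\int_KV_k\le M\operatorname{Cap}_p(K)$ for all compact $K$ and all $k\ge k_0$.*

*In this case $H(\xi)=\int_{\mathbb S^{N-1}}|\xi\cdot\sigma|^p\,d\lambda(\sigma)$ for a finite measure $\lambda\ge0$. If $p=1$, then also*
$$
F_k(u)\to\int_\Omega H\Big(\frac{dDu}{d|Du|}\Big)\,d|Du|\qquad\text{for all }u\in BV(\mathbb R^N)\text{ with }|Du|(\partial\Omega)=0. \tag{1}
$$
*Conditions (a) and (b) alone are equivalent to the formula for all $u\in\operatorname{Lip}_c(\mathbb R^N)$.*

If $\Omega$ is a bounded Lipschitz domain, a half-space, a strip or a quadrant, the standard extension theorems show that Theorem A covers all of $W^{1,p}(\Omega)$ and $BV(\Omega)$.

If $\Omega=\mathbb R^N$, then $V_k$ is constant and (b) implies (c). We recover the pointwise theorems of [DDP] and [GS], for the whole sequence and with a prescribed limit.

To state the consequences for the conjecture, put
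$$
g_R(z)=|B_R\cap\Omega\cap(\Omega+z)|+|B_R\cap\Omega\cap(\Omega-z)|.
$$

**Corollary B.**

1. *Condition (D) always implies (BBM) along a subsequence, for some $H$. Conversely, (BBM) implies (D) for all sequences of kernels if and only if*
$$
\inf_{z\in\mathbb R^N} g_R(z)>0\quad\text{for some }R>0. \tag{G}
$$
2. *Let $\Omega$ be bounded. Then (b) is equivalent to*
$$
\int_{|z|\ge r}|\Omega\cap(\Omega+z)|\,\rho_k(z)\,dz\to0 .
$$
*If $p>N$ or $p=N=1$, then (b) implies (c). In all other cases there are kernels for which the formula holds for every Lipschitz function but fails for some $u\in W^{1,p}(\mathbb R^N)$.*

Condition (G) holds whenever $\Omega$ contains a half-space. It fails whenever $\Omega-\Omega\ne\mathbb R^N$. It also fails for the quadrant $(0,\infty)^2$: take $z=(t,-t)$ with $t>R$.

Thus the conjecture is true for half-spaces and Lipschitz exterior domains. It is false for bounded Lipschitz domains, strips and quadrants. By part 2, even weighting the kernel by the overlap $|\Omega\cap(\Omega+z)|$ does not repair it when $N\ge2$ and $p\le N$.

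### 1.3 Compactness

Call $(F_k)$ *equicoercive* if every sequence $(u_k)$ that is bounded in $L^p(\Omega)$ and satisfies $\sup_kF_k(u_k)<\infty$ is relatively compact in $L^p_{\rm loc}(\Omega)$. We assume only the bound
$$
\limsup_{k\to\infty}\Big(\int_{B_r}\rho_k+\int_{B_r(x_0)}V_k\Big)<\infty, \tag{L}
$$
which follows from (a) and (b), and hence from (BBM).

Let $\mathcal P_R$ be the set of compactly supported probability measures on $\{|\xi|\ge R\}$. Define
$$
m_k(\xi)=\int_{B_r}|e^{i\xi\cdot z}-1|^p\kappa_k(z)\,dz,\qquad \psi_\mu(z)=\int|e^{i\xi\cdot z}-1|^2\,d\mu(\xi),
$$
$$
\Lambda_k(R)=\inf_{\mu\in\mathcal P_R}\int_{B_r}\psi_\mu(z)^{p/2}\kappa_k(z)\,dz .
$$

**Theorem C.** *Let $1<p<\infty$ and assume (L). Then $(F_k)$ is equicoercive if and only if*
$$
\lim_{R\to\infty}\liminf_{k\to\infty}\Lambda_k(R)=\infty. \tag{K}
$$
*Moreover, whenever $\int_{B_r}\rho_k<\infty$,*
$$
\Lambda_k(R)=\inf_{|\xi|\ge R}m_k(\xi)\qquad\text{if }p\le2, \tag{2}
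$$
$$
\Lambda_k(R)^{2/p}=\max_w\ \inf_{|\xi|\ge R}\int_{B_r}\frac{|e^{i\xi\cdot z}-1|^2}{|z|^2}\,w(z)\rho_k(z)\,dz\qquad\text{if }p>2, \tag{3}
$$
*where the maximum is over $w\ge0$ with $\int_{B_r}w^{p/(p-2)}\rho_k\le1$.*

For $1<p\le2$, compactness therefore holds exactly when $m_k(\xi)\to\infty$ as $k$ and $|\xi|$ tend to infinity jointly. This simpler test fails for every $p>2$.

**Proposition D.** *Let $p>2$. There are kernels satisfying (BBM) with $H(\xi)=\sum_l|\xi_l|^p$, and $m_k(\xi)\ge c\min\{|\xi|^p,k\}$ for large $k$, such that $(F_k)$ is not equicoercive.*

Together, Theorems A and C characterize both halves of the BBM theorem.

**Corollary E.** *Let $1<p<\infty$. Then (BBM) and equicoercivity both hold if and only if (a), (b), (c) and (K) hold. In that case $H(\xi)\ge c|\xi|^p$ for some $c>0$. Moreover, suppose $(u_k)$ is bounded in $L^p(\Omega)$, has bounded energy, and converges to $u$ in $L^p_{\rm loc}(\Omega)$ along a subsequence. Then $u\in W^{1,p}(\Omega)$, and $\int_\Omega H(\nabla u)\le\liminf F_k(u_k)$ along that subsequence.*

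**Scope.** The compactness studied here is interior compactness. For $p=1$, I prove a necessary condition and a closely related sufficient condition (Section 6), but not their equivalence.

**Notation.** We write $\Delta_zu=u(\cdot+z)-u$, $\Omega_z=\Omega\cap(\Omega-z)$ and $z'=z/|z|$. The unitary Fourier transform of $v$ is $\hat v$.

## 2. Proof of Theorem A

Set
$$
S_k(u)=\int_{B_r}\|\Delta_zu\|_{L^p(\Omega_z)}^p\kappa_k(z)\,dz,\qquad H_k(\xi)=\int_{B_r}|\xi\cdot z|^p\kappa_k(z)\,dz .
$$
Since $\kappa_k$ is even,
$$
S_k(u)\le F_k(u)\le S_k(u)+2^p\int|u|^pV_k. \tag{4}
$$
Let $\lambda_k$ be the image of $\mathbf 1_{B_r}\rho_k\,dz$ under $z\mapsto z'$. Then $H_k(\xi)=\int|\xi\cdot\sigma|^p\,d\lambda_k(\sigma)$.

The first lemma is a version of the classical argument in [BBM, Da, P1].

**Lemma 1.** *Assume (a). Then $H(\xi)=\int|\xi\cdot\sigma|^pd\lambda$ for a finite measure $\lambda\ge0$, and (BBM) holds with $S_k$ in place of $F_k$. If $p=1$, so does (1).*

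*Proof.* Sum (a) over $\xi=e_1,\dots,e_N$ and compare the radii $\delta$ and $r$. This gives
$$
\limsup_k\int_{B_r}\rho_k<\infty,\qquad\int_{B_r\setminus B_\delta}\rho_k\to0\quad(0<\delta<r). \tag{5}
$$
Any weak-$*$ cluster point $\lambda$ of $(\lambda_k)$ represents $H$.

For $u\in W^{1,p}(\mathbb R^N)$ put
$$
q(z)=|z|^{-p}\int_{\Omega_z}|\Delta_zu|^p,\qquad q_0(z)=\int_\Omega|z'\cdot\nabla u|^p .
$$
Both are bounded by $\|\nabla u\|_p^p$. As $z\to0$,
$$
\big\||z|^{-1}\Delta_zu-z'\cdot\nabla u\big\|_p\le\sup_{|h|\le|z|}\|\Delta_h\nabla u\|_p\to0 .
$$
Also $\int_{\Omega\setminus\Omega_z}|\nabla u|^p\to0$, because $\Omega$ is open. Hence $q(z)-q_0(z)\to0$, and (5) yields
$$
S_k(u)=\int_{B_r}q_0\rho_k+o(1)=\int_\Omega H_k(\nabla u)+o(1).
$$
Since $H_k\to H$ pointwise and $H_k(\xi)\le C|\xi|^p$ for large $k$, dominated convergence gives the claim.

For $u$ as in (1), put $q_0(z)=|z'\cdot Du|(\Omega)$. Let $z_n\to0$ with $z_n'\to\sigma$. Then $|z_n|^{-1}\Delta_{z_n}u\to\sigma\cdot Du$ in distributions. Lower semicontinuity on open sets $U\Subset\Omega$ gives $\liminf q(z_n)\ge|\sigma\cdot Du|(\Omega)$. On the other hand, $q(z_n)\le|z_n'\cdot Du|(\Omega+B_{|z_n|})$, so
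$$
\limsup q(z_n)\le|\sigma\cdot Du|(\overline\Omega)=|\sigma\cdot Du|(\Omega).
$$
Again $q-q_0$ is bounded and tends to $0$ at the origin. We conclude as before, integrating with respect to $|Du|$. ∎

The next lemma is Maz'ya's capacitary inequality [Maz]. We include its short proof.

**Lemma 2.** *Suppose $V\ge0$ and $\int_KV\le M\operatorname{Cap}_p(K)$ for all compact $K$. Then $\int|u|^pV\le4^pM\|u\|_{1,p}^p$ on $W^{1,p}(\mathbb R^N)$. If $p=1$, the same holds on $BV(\mathbb R^N)$ with the $BV$ norm.*

*Proof.* For $u\in\operatorname{Lip}_c$ and $j\in\mathbb Z$, let $u_j=\min\{(|u|-2^{j-1})_+,2^{j-1}\}$. Then $\sum_j\|u_j\|_{1,p}^p\le\|u\|_{1,p}^p$, and $u_j=2^{j-1}$ on $K_j=\{|u|\ge2^j\}$. Therefore
$$
\int|u|^pV\le\sum_j2^{(j+1)p}\int_{K_j}V\le4^pM\sum_j\|u_j\|_{1,p}^p .
$$
The general case follows from Fatou's lemma and smooth approximation (strict approximation in $BV$). ∎

### Sufficiency

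By (4) and Lemma 1, it suffices to show that $\int|u|^pV_k\to0$. If $u$ is bounded with compact support, this follows from (b). In particular, (a) and (b) imply the formula on $\operatorname{Lip}_c$.

By truncation and cutoff, bounded compactly supported functions $w$ are norm dense in $W^{1,p}(\mathbb R^N)$ and in $BV(\mathbb R^N)$. By (b), (c) and Lemma 2,
$$
\limsup_k\int|u|^pV_k\le2^{p-1}4^pM\|u-w\|^p
$$
in the respective norm. The right side can be made arbitrarily small.

### Necessity

Steps 1 and 2 use the formula only on $\operatorname{Lip}_c$.

**Step 1: condition (b).** We fold a test function so that its local energy is unchanged but some long-range interactions disappear.

Fix $\delta>0$ and $a\in\mathbb R^N$. Choose $u\in\operatorname{Lip}_c(B_{\delta/2}(a))$ with $0\le u\le1$ and $u=1$ on $B_{\delta/4}(a)$. Let $v=\min\{u,1-u\}\in\operatorname{Lip}_c$. Then $\nabla v=\pm\nabla u$ almost everywhere. Since $H$ is even, $F_k(u)$ and $F_k(v)$ have the same finite limit.

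We always have $|v(x)-v(y)|\le|u(x)-u(y)|$. If $x\in B_{\delta/4}(a)$ and $|y-x|\ge\delta$, the left side is $0$ and the right side is $1$. Hence
$$
F_k(v)+\int_{B_{\delta/4}(a)}V_k^\delta\le F_k(u).
$$
Covering $B_R$ by finitely many such balls, we obtain
$$
\int_{B_R}V_k^\delta\to0\qquad\text{for all }R,\delta>0. \tag{6}
$$
This contains (b).

**Step 2: condition (a).** On $B_r(x_0)$ we have $V_k^\delta\ge\int_{B_r\setminus B_\delta}\kappa_k$. So (6) gives the second part of (5). If $u\in\operatorname{Lip}_c$ equals the $l$-th coordinate on $B_{2r}(x_0)$, then $|B_r|H_k(e_l)\le F_k(u)$. This gives the first part of (5).

Thus every subsequence has a further subsequence along which $\lambda_k$ converges weakly-$*$ to some $\lambda$. Along it, (a) holds with $\tilde H(\xi)=\int|\xi\cdot\sigma|^pd\lambda$ in place of $H$. By the sufficiency part,
$$
\int_\Omega H(\nabla u)=\int_\Omega\tilde H(\nabla u)\qquad\text{for all }u\in\operatorname{Lip}_c .
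$$
Apply this to
$$
u_\eta(x)=\min\{\operatorname{dist}(\xi\cdot x,2\eta\mathbb Z),\ (r-|x-x_0|)_+\}.
$$
Its gradient equals $\pm\xi$ almost everywhere in $B_{r-\eta}(x_0)$, vanishes outside $B_r(x_0)$, and is bounded independently of $\eta$. Letting $\eta\to0$ gives $H(\xi)=\tilde H(\xi)$. Hence (a) holds for the whole sequence.

**Step 3: condition (c).** The sets
$$
\{u\in W^{1,p}(\mathbb R^N):F_k(u)\le n\text{ for all }k\ge n\},\qquad n\in\mathbb N,
$$
are convex and symmetric, and they are closed by Fatou's lemma. By (BBM) they cover the space. By Baire's theorem one of them contains a ball about $0$. So there are $C$ and $k_0$ such that $F_k(u)\le C\|u\|_{1,p}^p$ for all $u$ and all $k\ge k_0$.

If the support of $w$ has diameter less than $r$, then $\int|w|^pV_k\le F_k(w)$. Choose $\theta\in C_c^\infty(B_{r/2})$ equal to $1$ on a cube $[0,s]^N$, and put $\theta_j=\theta(\cdot-sj)$ for $j\in\mathbb Z^N$. These functions have supports of bounded overlap. For $\varphi\in\operatorname{Lip}_c$ and $k\ge k_0$,
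$$
\int|\varphi|^pV_k\le\sum_jF_k(\theta_j\varphi)\le C\sum_j\|\theta_j\varphi\|_{1,p}^p\le C'\|\varphi\|_{1,p}^p .
$$
Taking the infimum over $\varphi\ge1$ on $K$ gives (c). ∎

## 3. Proof of Corollary B

By Fubini's theorem and evenness,
$$
\int_{B_R}V_k^\delta=\frac12\int_{|z|\ge\delta}g_R\,\kappa_k. \tag{7}
$$
All counterexamples in this section are defined for large $k$ by
$$
\kappa_k(z)=\frac{\mathbf 1_{B_{1/k}}(z)}{|B_{1/k}|\,|z|^p}+\beta_k(z),
$$
where $\beta_k\ge0$ is even and vanishes on $B_r$. They satisfy (a) with $H=c_{N,p}|\xi|^p$.

**Part 1.** Condition (D) implies (5) and $\|V_k\|_\infty\to0$. So (b) and (c) hold, and (a) holds along any subsequence on which $\lambda_k$ converges.

Assume (G) and (BBM). By (6) and (7), $\int_{|z|\ge\delta}\kappa_k\to0$ for every $\delta>0$. Also $\int_{B_r}\rho_k$ converges, since it is a fixed multiple of $\int_{\mathbb S^{N-1}}H_k$. These two facts give (D).

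Now suppose (G) fails. If $\Omega$ is bounded, let $\beta_k$ be a fixed nonzero even bump function supported outside $\overline{\Omega-\Omega}$. Then $V_k=0$, so (BBM) holds, while (D) fails.

If $\Omega$ is unbounded, consider the set $\{g_k<1/k\}$. It is nonempty, symmetric and open, since $g_k$ is even and continuous. For large $k$ it misses $B_r$, where $g_k\ge|B_r|$. Let $\beta_k$ be an even probability density supported in this set.

Then $V_k\le1$, which gives (c) because $|K|\le\operatorname{Cap}_p(K)$. By (7), $\int_{B_R}V_k\le1/(2k)$ for $k\ge R$, which gives (b). So (BBM) holds. However, $\int_{|z|\ge r}\kappa_k=1$, whereas (D) forces this integral to tend to $0$.

In both cases (D) fails along every subsequence.

**Part 2.** The reformulation of (b) follows from (7), since only $r\le|z|\le\operatorname{diam}\Omega$ contributes.

If $p>N$ or $p=N=1$, then $W^{1,p}$ embeds in $L^\infty$. So the capacities of nonempty compact sets are bounded below by a positive constant, and (b) implies (c).

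In the remaining cases, finite sets have zero capacity. Choose $a,b\in\overline\Omega$ with $|b-a|=\operatorname{diam}\Omega$, and put $e=b-a$. If $x$ and $x+e$ both lie in $\overline\Omega$, then $|e\pm(x-a)|\le|e|$. The parallelogram law then forces $x=a$. Consequently the compact sets
$$
K_k=\Big\{x\in\overline\Omega:\ \min_\pm\operatorname{dist}(x\pm e,\overline\Omega)\le1/k\Big\}
$$
decrease to $\{a,b\}$, and $c_k=\operatorname{Cap}_p(K_k)\to0$.

Let $\beta_k=t_k\mathbf 1_{B_{1/k}(e)\cup B_{1/k}(-e)}$ with $t_k>0$. Then $V_k$ vanishes outside $K_k$. Its integral is positive, because $e\in\overline{\Omega-\Omega}$. In particular $c_k\ge|K_k|>0$. Choose $t_k$ so that $\int V_k=\sqrt{c_k}$. Then (b) holds and (c) fails, and Theorem A gives the claim. ∎

## 4. Proof of Theorem C

By (L), after discarding finitely many $k$ we may assume that $\int_{B_r}\rho_k$ and $\int_{B_r(x_0)}V_k$ are bounded.

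### 4.1 Formulas (2) and (3)

If $p\le2$, Jensen's inequality gives $\psi_\mu(z)^{p/2}\ge\int|e^{i\xi\cdot z}-1|^pd\mu(\xi)$, with equality for Dirac masses. This proves (2).

If $p>2$, then $\Lambda_k(R)^{2/p}$ is the distance from $0$ to the convex set $\{\psi_\mu/|z|^2:\mu\in\mathcal P_R\}$ in $L^{p/2}(B_r,\rho_k\,dz)$. By the Hahn–Banach theorem, this distance equals
$$
\max_{w}\inf_{\mu\in\mathcal P_R}\int_{B_r}\psi_\mu|z|^{-2}w\rho_k ,
$$
where $w$ ranges over the unit ball of $L^{p/(p-2)}(B_r,\rho_k\,dz)$. We may replace $w$ by $|w|$. The integral is linear in $\mu$, so the infimum may be taken over Dirac masses. This proves (3).

### 4.2 The key inequality

We pass from $L^p$ to $L^2$ by the Mazur map $\Phi(t)=|t|^{p/2}\operatorname{sgn}t$.

For $p\ge2$ this device is familiar from Matoušek's extrapolation of Poincaré inequalities [Mat]. For $p<2$, the estimate below is a finite-difference version of Mironescu's theorem [Mi] that $u\mapsto|u|^a$ maps $W^{1,p}$ into $W^{a,p/a}$ for $0<a<1<p$. It holds for each increment $z$ separately, so it can be integrated against an arbitrary kernel.

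**Lemma 3.** *Let $f\in L^p(\mathbb R^N)$, $v=\Phi(f)$ and $z\in\mathbb R^N$. If $1<p<2$, then*
$$
\int|e^{i\xi\cdot z}-1|^p|\hat v(\xi)|^2d\xi\le C_p\|\Delta_zf\|_p^p. \tag{8}
$$
*If $p\ge2$, then*
$$
\int|e^{i\xi\cdot z}-1|^2|\hat v(\xi)|^2d\xi\le C_p\|f\|_p^{p-2}\|\Delta_zf\|_p^2. \tag{9}
$$

*Proof.* The quotient $(1-\Phi(s))/(1-s)$ is bounded on $[-1,1)$. By homogeneity and oddness,
$$
|\Phi(s)-\Phi(t)|^2\le C_p|t|^{p-2}|s-t|^2\qquad\text{if }|s|\le|t|,\ t\ne0. \tag{10}
$$
The left side of (9) equals $\|\Delta_zv\|_2^2$. So (9) follows from (10) and Hölder's inequality.

Let $1<p<2$ and $z\neq0$. Define
$$
G(x)=\sup_{j\ge1}\frac1j\sum_{l=-j}^{j}|\Delta_zf(x+lz)|.
$$
Apply the Hardy–Littlewood maximal inequality in $\ell^p(\mathbb Z)$ on each orbit $x+\mathbb Zz$, and integrate over the slab $\{0\le x\cdot z<|z|^2\}$. This gives $\|G\|_p\le C_p\|\Delta_zf\|_p$. By telescoping, $|f(x\pm jz)-f(x)|\le jG(x)$.

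Put
$$
h_j(x)=|f(x)|^{p-2}\min\{2|f(x)|,\,jG(x)\}^2,
$$
with $h_j(x)=0$ if $f(x)=0$. Apply (10), taking for $t$ whichever of $f(x)$ and $f(x+jz)$ has larger modulus. We get
$$
|\Delta_{jz}v(x)|^2\le C_p\big(h_j(x)+h_j(x+jz)\big).
$$
For $A,B>0$, splitting the sum at $j=A/B$ and using $p<2$ gives
$$
\sum_{j\ge1}j^{-1-p}\min\{A,jB\}^2\le C_pA^{2-p}B^p .
$$
Hence $\sum_jj^{-1-p}h_j\le C_pG^p$, and therefore
$$
\sum_{j\ge1}j^{-1-p}\|\Delta_{jz}v\|_2^2\le C_p\|\Delta_zf\|_p^p. \tag{11}
$$

Finally, let $0<\vartheta\le\pi$ and $J=\lfloor\pi/\vartheta\rfloor\ge\pi/(2\vartheta)$. For $j\le J$ we have $|e^{ij\vartheta}-1|\ge2j\vartheta/\pi$. Thus
$$
\sum_{j\ge1}j^{-1-p}|e^{ij\vartheta}-1|^2\ge(2\vartheta/\pi)^2J^{2-p}\ge(2/\pi)^p|e^{i\vartheta}-1|^p .
$$
By evenness and periodicity, the inequality between the outer terms holds for all real $\vartheta$. Together with Plancherel's theorem and (11), it proves (8). ∎

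### 4.3 Condition (K) implies equicoercivity

Let $(u_k)$ be bounded in $L^p(\Omega)$ with bounded energy, and extend each $u_k$ by zero. Fix $\theta\in C_c^\infty(\Omega)$ and put $f_k=\theta u_k$. By a diagonal argument, it suffices to show that $(f_k)$ is relatively compact in $L^p(\mathbb R^N)$.

We have
$$
\|\Delta_zf_k\|_p\le C\|\Delta_zu_k\|_{L^p(\Omega_z)}+C|z|\,\|u_k\|_p .
$$
For $|z|<\operatorname{dist}(\operatorname{supp}\theta,\Omega^c)$, this follows from $\Delta_zf_k=\theta\Delta_zu_k+u_k(\cdot+z)\Delta_z\theta$. For larger $|z|$, it follows from $\|\Delta_zf_k\|_p\le2\|f_k\|_p$. Hence
$$
\sup_k\int_{B_r}\|\Delta_zf_k\|_p^p\,\kappa_k(z)\,dz<\infty. \tag{12}
$$

Let $v_k=\Phi(f_k)$ and $T=\int_{R\le|\xi|\le R'}|\hat v_k|^2$.

- If $p<2$, integrate (8) against $\kappa_k$ over $B_r$. By (2) and (12), $T\Lambda_k(R)\le C$.
- If $p\ge2$ and $T>0$, let $\mu=T^{-1}\mathbf 1_{\{R\le|\xi|\le R'\}}|\hat v_k|^2d\xi\in\mathcal P_R$. By (9), $(T\psi_\mu(z))^{p/2}\le C\|\Delta_zf_k\|_p^p$. By (12), $T^{p/2}\Lambda_k(R)\le C$.

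The constants do not depend on $k$, $R$ or $R'$. Letting $R'\to\infty$ and using (K), we find
$$
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{|\xi|\ge R}|\hat v_k|^2=0. \tag{13}
$$

The $v_k$ are bounded in $L^2$ and supported in a fixed compact set. So every subsequence has a further subsequence converging weakly in $L^2$ to some $v$, and along it $\hat v_k\to\hat v$ pointwise and boundedly. By (13), $v_k\to v$ strongly in $L^2$.

Passing to a further subsequence, $f_k\to\Phi^{-1}(v)$ almost everywhere. Also $\|f_k\|_p^p=\|v_k\|_2^2\to\|\Phi^{-1}(v)\|_p^p$. Hence $f_k\to\Phi^{-1}(v)$ in $L^p$.

### 4.4 Equicoercivity implies (K)

This part is valid for all $p\ge1$. Suppose (K) fails. Since $\Lambda_k(R)$ is nondecreasing in $R$, there are $k_1<k_2<\cdots$ and $\mu_n\in\mathcal P_n$ with
$$
\sup_n\int_{B_r}\psi_{\mu_n}^{p/2}\kappa_{k_n}<\infty .
$$
We may assume that each $\mu_n$ has finite support. Indeed, approximate it weakly by finitely supported probability measures $\mu$ on its support. Then $\psi_\mu(z)\le C_n|z|^2$, so dominated convergence applies.

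Write $\mu_n=\sum_la_l\delta_{\xi_l}$. With independent standard Gaussian variables $\gamma_l,\tilde\gamma_l$, define
$$
X_n(x)=\sum_l\sqrt{a_l}\,\big(\gamma_l\cos(\xi_l\cdot x)+\tilde\gamma_l\sin(\xi_l\cdot x)\big).
$$
For each $x$, the variable $X_n(x)$ is standard Gaussian, and $\Delta_zX_n(x)$ is centered Gaussian with variance $\psi_{\mu_n}(z)$.

Fix a nonzero $\theta\in C_c^\infty(B_r(x_0))$ and put $U_n=\theta X_n$. We need three estimates, with constants independent of $n$.

*Energy.* We have $\mathbb E\|\Delta_zU_n\|_p^p\le C(\psi_{\mu_n}(z)^{p/2}+|z|^p)$. By (4) and (L), $\mathbb EF_{k_n}(U_n)\le C$.

*Size.* We have $\mathbb E\|U_n\|_p^p=c_0>0$ and $\mathbb E\|U_n\|_p^{2p}\le C$. By the Paley–Zygmund inequality, $\mathbb P(\|U_n\|_p^p\ge c_0/2)\ge c_1>0$.

*Oscillation.* One integration by parts gives $\|\theta e^{i\xi\cdot x}\|_{H^{-1}(\mathbb R^N)}\le C/|\xi|$. By independence, $\mathbb E\|U_n\|_{H^{-1}}^2\le Cn^{-2}$.

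By Markov's inequality, there is a constant $L$ such that, for every $n$, some realization of $U_n$ satisfies
$$
\|U_n\|_p^p\ge c_0/2,\qquad F_{k_n}(U_n)+\|U_n\|_p^p+n^2\|U_n\|_{H^{-1}}^2\le L .
$$
Let $u_{k_n}$ be this realization, and let $u_k=0$ for all other $k$. This sequence is bounded in $L^p$, has bounded energy, is supported in $\operatorname{supp}\theta$, and tends to $0$ in distributions. Since $\|u_{k_n}\|_p^p\ge c_0/2$, it is not relatively compact in $L^p_{\rm loc}(\Omega)$. ∎

### 4.5 Proof of Corollary E

The equivalence follows from Theorems A and C.

If $H(\xi)=0$ for a unit vector $\xi$, then $\Lambda_k(R)\le m_k(R\xi)\le R^pH_k(\xi)\to0$, contradicting (K). By continuity and homogeneity, $H(\xi)\ge c|\xi|^p$.

For the last claim we use the standard mollification argument, as in [P1]. Let $U\Subset\Omega$ be open and choose $\delta\le r$ with $U+B_{2\delta}\Subset\Omega$. Let $\eta$ be a mollifier supported in $B_\delta$. By Jensen's inequality,
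$$
\int_{B_\delta}\|\Delta_z(u_k*\eta)\|_{L^p(U)}^p\,\kappa_k(z)\,dz\le F_k(u_k).
$$
Along the subsequence, $u_k*\eta\to u*\eta$ in $C^2(\overline{U+B_\delta})$. By Taylor's formula, (a) and (5), the left side tends to $\int_UH(\nabla(u*\eta))$.

Now let $\eta$ concentrate at the origin and let $U$ exhaust $\Omega$. Since $p>1$ and $H(\xi)\ge c|\xi|^p$, we obtain $\nabla u\in L^p(\Omega)$ and the stated inequality. Finally, $u\in L^p(\Omega)$ by Fatou's lemma. ∎

## 5. Proof of Proposition D

We first construct a discrete kernel and then smooth it. Let
$$
\sigma_t=\frac12\sum_{l=1}^N(\delta_{te_l}+\delta_{-te_l}),\qquad\nu_k=k^p\sigma_{1/k}+k\sum_{s\ge1}\sigma_{2^{-s}/k}.
$$
Then $\int|z|^pd\nu_k<\infty$, and
$$
\int|\xi\cdot z|^pd\nu_k=\Big(1+\frac{k^{1-p}}{2^p-1}\Big)\sum_l|\xi_l|^p. \tag{14}
$$

**Single frequencies have large energy.** Let $t=\max_l|\xi_l|$. If $t\le\pi k$, the first term of $\nu_k$ contributes at least $(2t/\pi)^p$ to $\int|e^{i\xi\cdot z}-1|^pd\nu_k$. If $t>\pi k$, there is $s\ge1$ with $2^{-s}t/k\in(\pi/2,\pi]$, and the corresponding term contributes at least $k$. Thus
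$$
\int|e^{i\xi\cdot z}-1|^pd\nu_k\ge c\min\{|\xi|^p,k\}. \tag{15}
$$

**A mixture of frequencies has small energy.** Let $\mu\in\mathcal P_k$ be uniform on the points $2^j\pi ke_1$, $1\le j\le n$. Then $\psi_\mu$ vanishes at $\pm e_1/k$ and on the other coordinate axes. At $z=\pm2^{-s}e_1/k$, the frequencies with $j>s$ contribute nothing, so
$$
\psi_\mu(z)\le\frac{\pi^2}n\sum_{j\le\min\{s,n\}}4^{j-s}\le\frac{14}n\,4^{-(s-n)_+}.
$$
Therefore $\int\psi_\mu^{p/2}d\nu_k\le C_p\,k\,n^{1-p/2}$. Since $p>2$, we can fix $n=n(k)$ so that this is at most $1$.

**Smoothing.** By dominated convergence, $A\mapsto\int\psi_\mu(Az)^{p/2}d\nu_k(z)$ is continuous on $N\times N$ matrices. Choose $0<\eta_k\le1/(2k)$ so that it is at most $2$ on the operator-norm ball $\{\|A-I\|<\eta_k\}$. Let $A$ be uniformly distributed in this ball, and define $\kappa_k$ by
$$
\int h\,\kappa_k\,dz=\mathbb E\int h(Az)\,d\nu_k(z)\qquad(h\ge0\text{ Borel}).
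$$
For $z\ne0$ the vector $Az$ has an absolutely continuous law, so this defines a density. It is even and supported in $B_{2/k}$, and $\rho_k=|z|^p\kappa_k$ is integrable.

For large $k$ we have $V_k=0$, and (14) gives (a) with $H(\xi)=\sum_l|\xi_l|^p$. So (BBM) holds. Applying (15) to $A^{\mathsf T}\xi$ gives the lower bound for $m_k$. But $\Lambda_k(R)\le2$ for all $k\ge R$, so (K) fails. By Theorem C, $(F_k)$ is not equicoercive. ∎

## 6. Compactness at $p=1$

Let $p=1$ and assume (L). By Sections 4.1 and 4.4, equicoercivity implies (K), where now
$$
\Lambda_k(R)=\inf_{|\xi|\ge R}m_k(\xi)=\inf_{\mu\in\mathcal P_R}\int_{B_r}\|e^{i\xi\cdot z}-1\|_{L^1(d\mu(\xi))}\,\kappa_k(z)\,dz .
$$
Conversely, equicoercivity holds if (K) is satisfied with this $L^1(\mu)$ norm replaced by the weak norm $\sup_{t>0}t\,\mu\{\xi:|e^{i\xi\cdot z}-1|>t\}$.

To prove this, note that $|\Phi(s)-\Phi(t)|^2\le2|s-t|$. For $v=\Phi(f)$ this gives $\|\Delta_{jz}v\|_2^2\le2j\|\Delta_zf\|_1$. Let $0<t<2$ and $J=\lceil4/t\rceil\le6/t$. If $|e^{i\vartheta}-1|>t$, summing a geometric series gives
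$$
\frac1J\sum_{j=1}^J|e^{ij\vartheta}-1|^2\ge2-\frac4{Jt}\ge1 .
$$
By Plancherel's theorem,
$$
t\int_{\{|e^{i\xi\cdot z}-1|>t\}}|\hat v|^2\,d\xi\le12\|\Delta_zf\|_1 .
$$
Use this in Section 4.3, with $\mu$ the normalized restriction of $|\hat v_k|^2d\xi$ defined there. It yields (13), and the rest of that proof is unchanged.

Whether (K) itself is sufficient for $p=1$ is left open.
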